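\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cla}[thm]{Claim}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\conv{\mathcal{C}}
\def\Q{\mathcal{R}}
\def\kap{\varkappa}
\DeclareMathOperator{\dv}{div}

\title[R\'enyi entropy of a sum]{A short proof that generalized Gaussians do not minimize the R\'enyi entropy of an IID sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaye, Livshyts, Paouris and Pivovarov disproved a conjecture of Madiman and Wang by showing that the generalized Gaussian does not minimize the $2$-R\'enyi entropy of a sum of two IID real random variables of prescribed entropy. In this note we prove their theorem in a few lines, by choosing a perturbation whose first-order effect is a square. A separate argument of the same kind shows that the conjecture fails in every dimension, for every order $1<p<\infty$, and for any number $n\geq 2$ of summands.
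\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$. A random vector $X$ in $\R^d$ with density $f$ has $p$-R\'enyi entropy
$$h_p(X)=-\frac{1}{p-1}\log\|f\|_p^p.$$
The limiting case $p=1$ is the Shannon entropy. There the entropy power inequality \cite{Shan,Stam} says that, among independent summands with prescribed entropies, Gaussians give the sum the least entropy.

Much work has gone into finding a counterpart for $p>1$. Lower bounds for the R\'enyi entropy of a sum were obtained by Bobkov and Chistyakov \cite{BC}, Ram and Sason \cite{RS}, Bobkov and Marsiglietti \cite{BM}, and Li \cite{Li}. Recently Wu and Li \cite{WL} showed that the bounds of \cite{RS,Li} are the best ones that hold in all dimensions at once. In a fixed dimension, a natural candidate for the extremal distribution is the \emph{generalized Gaussian}, the probability density
$$G_{\beta,p}(x)=\alpha\,(1-\beta|x|^2)_+^{1/(p-1)},\qquad \beta>0,$$
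which maximizes $h_p$ when the second moment is given \cite{CHV,LYZ}. The following is the case $1<p<\infty$ of \cite[Conjecture IV.3]{MW}; see also the survey \cite{MMX}.

\begin{conj}[Madiman--Wang]\label{conj}
Let $X_1,\dots,X_n$ be independent random vectors in $\R^d$ with densities, and let $Z_1,\dots,Z_n$ be independent generalized Gaussians with $h_p(Z_i)=h_p(X_i)$ for each $i$. Then
$$h_p(X_1+\dots+X_n)\geq h_p(Z_1+\dots+Z_n).$$
\end{conj}

Jaye, Livshyts, Paouris and Pivovarov \cite{JLPP} proved that this is false for $d=1$ and $p=n=2$, even when $X_1$ and $X_2$ have the same distribution. They derive the Euler--Lagrange equation of the associated extremal problem. For $G=G_{1,2}$ it requires $G*G*G$ to be a quadratic polynomial on $[-1,1]$, and they exclude this by examining the sixth derivative of $G*G*G$.

In this note we give a shorter proof of their theorem. The idea of a first-order perturbation is taken from \cite{JLPP}, but we need neither the Euler--Lagrange equation nor the computation of any convolution. We add to $G$ a small multiple of a third derivative $\psi'''$. Since $G$ is quadratic on its support, this leaves the mass unchanged, and also the entropy to first order. When $\psi$ is close to $G'$, the first-order gain for the sum is close to a positive multiple of $\|G'*G'\|_2^2$.

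Section \ref{problem} removes the entropy constraint by scaling, and Section \ref{short} contains the proof. In Section \ref{general}, which is not needed for the theorem of \cite{JLPP}, we disprove the conjecture for IID summands for all $d\geq1$, $1<p<\infty$ and $n\geq2$. We have not found this extension in the literature. The note ends with some remarks.

\section{The maximization problem}\label{problem}

Write $\conv_n(f)=f*\dots*f$, with $n$ factors, and $\conv_0(f)=\delta_0$. For a probability density $f\in L^p(\R^d)$ put
$$\Q(f)=\frac{\|\conv_n(f)\|_p^p}{\|f\|_p^p}.$$
If $X_1,\dots,X_n$ are independent with density $f$, then
\begin{equation}\label{gap}
h_p(X_1+\dots+X_n)-h_p(X_1)=-\frac{1}{p-1}\log\Q(f).
\end{equation}
From now on $G=G_{1,p}$. It suffices to show that $G$ does not maximize $\Q$.

\begin{lem}\label{scaling}
Suppose that $\Q(f)>\Q(G)$ for some density $f$. Let $\beta>0$, and let $Z_1,\dots,Z_n$ be independent with density $G_{\beta,p}$. Then there are IID random vectors $X_1,\dots,X_n$ with
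$$h_p(X_1)=h_p(Z_1)\quad\text{and}\quad h_p(X_1+\dots+X_n)<h_p(Z_1+\dots+Z_n).$$
\end{lem}

\begin{proof}
Since $h_p(\lambda X)=h_p(X)+d\log\lambda$, dilations do not change \eqref{gap}, and some dilate of $f$ has the same entropy as $G_{\beta,p}$. Give the $X_i$ this density, and note that $G_{\beta,p}$ is a dilate of $G$.
\end{proof}

\section{The Madiman--Wang conjecture fails}\label{short}

\begin{prop}[Jaye--Livshyts--Paouris--Pivovarov]\label{main}
Let $d=1$ and $p=n=2$. The generalized Gaussian does not maximize $\Q$, and so Conjecture \ref{conj} fails for two IID random variables.
\end{prop}

\begin{proof}
Here $G(x)=\frac34(1-x^2)_+$, which is Lipschitz, so $(G*G)''=G'*G'$. This function is not zero, because $G*G$ is not affine. The linear functional $\psi\mapsto\langle G'*G',G'*\psi\rangle$ is continuous on $L^2(-1,1)$, and its value at $\psi=G'$ is $\|G'*G'\|_2^2>0$. By density there is $\psi\in C_c^\infty(-1,1)$ with
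$$\kap:=\langle G'*G',\,G'*\psi\rangle>0.$$

Put $f_t=G+t\psi'''$. For small $t$ we have $f_t\geq0$, as $G$ is bounded below on the support of $\psi$. The function $\psi'''$ is orthogonal to all quadratic polynomials, hence to $1$ and to $G$. So $f_t$ is a density, and
$$\|f_t\|_2^2=\|G\|_2^2+O(t^2).$$
On the other hand $G*\psi'''=(G'*\psi)''$, and two integrations by parts give $\langle G*G,G*\psi'''\rangle=\kap$. Therefore
$$\|f_t*f_t\|_2^2=\|G*G\|_2^2+4\kap t+O(t^2).$$
Thus $\Q(f_t)>\Q(G)$ for all small $t>0$, and Lemma \ref{scaling} applies.
\end{proof}

\section{The first variation in the general case}\label{general}

Let $B$ be the open unit ball of $\R^d$.

\begin{prop}\label{all}
Let $d\geq1$, $1<p<\infty$ and $n\geq2$. There is $\varphi\in C_c^\infty(B)$ such that, for all small $t>0$, the function $G+t\varphi$ is a density and $\Q(G+t\varphi)>\Q(G)$. In particular, Conjecture \ref{conj} fails for $n$ IID random vectors in $\R^d$.
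\end{prop}

The perturbation is again a third derivative, this time of a vector field close to $xG(x)$. Set
$$a=\frac1{p-1},\qquad k=\conv_{n-1}(G),\qquad g=\conv_n(G),\qquad u=g^{p-1}.$$
As $a>0$, the function $G$ is bounded and lies in $W^{1,1}(\R^d)$, and the same is true of $k$. Hence $\nabla g=k*\nabla G$ is continuous, and $\partial_i\partial_jg=\partial_ik*\partial_jG$ is integrable. Being a convolution of radial nonincreasing functions, $g$ is radial and nonincreasing, and it is positive exactly when $|x|<n$. We also regard $g$ and $u$ as functions of $r=|x|$. Then $g'$ is bounded and locally absolutely continuous on $(0,\infty)$, and $g'(n)=0$.

We need two claims. The first rests on the fact that mixtures of dilates of $G$ are closed under convolution, which is the basis of Kingman's theory of random walks with spherical symmetry \cite{K}.

\begin{cla}\label{convex}
If $p<2$, then $U(s)=u(\sqrt s)$ is convex on $(0,\infty)$.
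\end{cla}

\begin{proof}
Let $\nu=a+d/2$ and $j(t)=\Gamma(\nu+1)(2/t)^\nu J_\nu(t)$, where $J_\nu$ is the Bessel function. We quote two classical formulas. A random vector $Z$ with density $G$ has characteristic function $j(|\xi|)$ \cite[Chapter IV, Theorem 4.15]{SW}. Gegenbauer's product formula \cite[\S11.41]{W} states that, for $s,t\geq0$,
$$j(s)j(t)=\E\, j\Bigl(\sqrt{s^2+t^2-2st\cos\theta}\Bigr),$$
where $\theta$ has density proportional to $\sin^{2\nu}\theta$ on $[0,\pi]$.

By induction, $j(t)^n=\E j(\rho t)$ for all $t\geq0$, for some random variable $\rho\geq0$. So $g$ is the density of $\rho Z$, with $\rho$ independent of $Z$. In particular $\rho>0$ almost surely, and
$$g(x)=\E\bigl[\rho^{-d}G(x/\rho)\bigr]\qquad(x\neq0).$$
(Both sides are continuous for $x\ne0$, since $\rho^{-d}G(x/\rho)\leq\alpha|x|^{-d}$.) Raising this to the power $1/a$ gives
$$U(s)=\alpha^{1/a}\,\bigl\|\rho^{-2-d/a}(\rho^2-s)_+\bigr\|_{L^a(\mathbb{P})}.$$
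The expression inside the norm is nonnegative and convex in $s$. As $a>1$, Minkowski's inequality shows that $U$ is convex.
\end{proof}

\begin{cla}\label{positive}
The function $u$ is Lipschitz, and
$$I:=\int_{\R^d}\nabla u\cdot\nabla\dv(xg)\,dx>0.$$
\end{cla}

\begin{proof}
The function $u$ is continuous, is $C^1$ for $|x|<n$, and vanishes elsewhere. If $p\geq2$, then $u'=(p-1)g^{p-2}g'$ is bounded. If $p<2$, then $u'$ is bounded near $r=n$ by Claim \ref{convex}. So $u$ is Lipschitz, and $I$ converges absolutely.

On $(0,n)$ put $w=-u'/r$ and $v=-r^{d+1}g'$. The radial derivative of $\dv(xg)=d\,g+rg'$ is $-r^{-d}v'$. In polar coordinates, therefore,
$$I=|\mathbb{S}^{d-1}|\int_0^n w\,v'\,dr.$$
Observe that $wv=r^du'g'$ tends to $0$ at both ends of $(0,n)$.

Suppose that $p\geq2$. Then $w=Av$, where $A=(p-1)g^{p-2}r^{-d-2}$ satisfies $A'<0$ on $(0,n)$. Since $v$ is not identically zero,
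$$\int_0^n wv'\,dr=\frac12\int_0^nA\,(v^2)'\,dr=-\frac12\int_0^nA'v^2\,dr>0.$$

Suppose that $p<2$. The function $U$ is convex, positive on $(0,n^2)$ and zero at $n^2$. Hence $w(r)=-2U'(r^2)$ is positive and nonincreasing on $(0,n)$, and so $v>0$ there. Moreover $w$ is not constant. Otherwise $g$ would be proportional to $(n^2-|x|^2)_+^a$, and its second moment would be $n^2$ times that of $G$ rather than $n$ times. Consequently
$$\int_0^n wv'\,dr=-\int_{(0,n)}v\,dw>0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{all}]
For a vector field $\Psi\in W^{1,1}(\R^d;\R^d)$ define
$$L(\Psi)=\int_{\R^d}\nabla u\cdot(\nabla k*\dv\Psi)\,dx.$$
This functional is continuous, because $\nabla u\in L^\infty$ and $\nabla k\in L^1$. The rule $x(f*h)=(xf)*h+f*(xh)$ gives $xg=n\,k*(xG)$, so $L(xG)=I/n>0$ by Claim \ref{positive}. Shrinking the support of $xG$ by a dilation and then mollifying, we find $\Psi\in C_c^\infty(B;\R^d)$ with $L(\Psi)>0$.

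Put $\varphi=-\Delta\dv\Psi$ and $f_t=G+t\varphi$. Then $\varphi$ is orthogonal to all quadratic polynomials, hence to $1$ and to $G^{p-1}$. So $f_t$ is a density for small $|t|$, and
$$\frac{d}{dt}\Big|_{t=0}\|f_t\|_p^p=p\int_{\R^d}G^{p-1}\varphi\,dx=0.$$
Also $\conv_n(f_t)=g+nt\,k*\varphi+O(t^2)$ uniformly, and all these functions are supported in a fixed ball. One integration by parts yields
$$\frac{d}{dt}\Big|_{t=0}\|\conv_n(f_t)\|_p^p=np\int_{\R^d}u\,(k*\varphi)\,dx=np\,L(\Psi)>0.$$
Thus $\Q(f_t)>\Q(G)$ for all small $t>0$, and Lemma \ref{scaling} applies.
\end{proof}

\section{Remarks}

The proof in Section \ref{short} also explains the obstruction found in \cite{JLPP}. For $d=1$ and $p=2$ we have
$$\int_{-1}^1G'\,(G*G*G)'''\,dx=(G'*G'*G'*G')(0)\cdot(-1)=-\|G'*G'\|_2^2\neq0,$$
so $G*G*G$ cannot be quadratic on $[-1,1]$.

Both proofs show that $G$ is not even a critical point of $\Q$, but they do not identify a maximizer. That a radially decreasing, compactly supported maximizer exists is a separate result of \cite{JLPP}, which we have neither used nor reproved. Finally, the conjecture in \cite{MW} also covers orders $\frac{d}{d+2}<p<1$, and this note says nothing about that range.

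\begin{thebibliography}{99}

\bibitem{BC} S. G. Bobkov and G. P. Chistyakov, \emph{Entropy power inequality for the R\'enyi entropy}, IEEE Trans. Inform. Theory \textbf{61} (2015), 708--714.

\bibitem{BM} S. G. Bobkov and A. Marsiglietti, \emph{Variants of the entropy power inequality}, arXiv:1609.04897.

\bibitem{CHV} J. Costa, A. Hero and C. Vignat, \emph{On solutions to multivariate maximum $\alpha$-entropy problems}, Lecture Notes in Comput. Sci. \textbf{2683} (2003), 211--226.

\bibitem{JLPP} B. Jaye, G. V. Livshyts, G. Paouris and P. Pivovarov, \emph{Remarks on the R\'enyi entropy of a sum of IID random variables}, arXiv:1904.08038.

\bibitem{K} J. F. C. Kingman, \emph{Random walks with spherical symmetry}, Acta Math. \textbf{109} (1963), 11--53.

\bibitem{Li} J. Li, \emph{R\'enyi entropy power inequality and a reverse}, arXiv:1704.02634.

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{Moment-entropy inequalities for a random vector}, IEEE Trans. Inform. Theory \textbf{53} (2007), 1603--1607.

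\bibitem{MMX} M. Madiman, J. Melbourne and P. Xu, \emph{Forward and reverse entropy power inequalities in convex geometry}, arXiv:1604.04225.

\bibitem{RS} E. Ram and I. Sason, \emph{On R\'enyi entropy power inequalities}, arXiv:1601.06555.

\bibitem{Shan} C. E. Shannon, \emph{A mathematical theory of communication}, Bell System Tech. J. \textbf{27} (1948), 379--423, 623--656.

\bibitem{Stam} A. J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control \textbf{2} (1959), 101--112.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{MW} L. Wang and M. Madiman, \emph{Beyond the entropy power inequality, via rearrangements}, IEEE Trans. Inform. Theory \textbf{60} (2014), 5116--5137.

\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

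\bibitem{WL} H. Wu and Y. Li, \emph{Dimension-uniform sharpness in R\'enyi entropy power inequalities}, arXiv:2612.24538.

\end{thebibliography}

\end{document}
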